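\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Non-summable Taylor series]{Non-summable Taylor series in\\ de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a non-extreme point of the unit ball of $H^\infty$. We show that $\|b\|_\infty=1$ if and only if, for some inner function $\theta$, the de Branges--Rovnyak space $\cH(\theta b)$ contains a function lying outside the closed linear span of its Taylor partial sums. This determines all the moduli of symbols for which the phenomenon, recently discovered by Ransford, can occur.

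We also give an example whose symbol is outer, and an example in which the function has Taylor coefficients $O(\exp(-n^\alpha))$ for every $\alpha<1/2$. The exponent $1/2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\bD$ is the open unit disk, $\bT$ is its boundary, and $s_n[f]$ is the $n$-th Taylor partial sum of a function $f$ holomorphic on $\bD$. When polynomials are dense in a space of holomorphic functions, one hopes to extract approximants to $f$ from its Taylor series. In the Hardy space $H^2$ the partial sums will do. In the disk algebra they may diverge, but their Ces\`aro means converge.

The de Branges--Rovnyak spaces behave differently. Let $b$ be a non-extreme point of the unit ball of $H^\infty$, let $a$ be its Pythagorean mate (see \S\ref{S:background}), and put $\phi:=b/a$. Polynomials are dense in $\cH(b)$. Nevertheless, El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{EFKMR} found that the Abel means of $(s_n[f])$ can diverge in $\cH(b)$, and Mashreghi and Ransford \cite{MR} showed that this can happen with $b$ outer. Mashreghi, Paris\'e and Ransford \cite[Theorem~1.1]{MPR} then obtained $b$ and $f\in\cH(b)$ for which even the logarithmic means
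\[
L_r[f]:=\frac{r}{\log\frac1{1-r}}\sum_{n\ge0}\frac{r^n}{n+1}s_n[f]
\]
satisfy $\|L_r[f]\|_b\to\infty$ as $r\to1^-$. Lower-triangular methods were treated in \cite{PR}.

Let us call $f\in\cH(b)$ \emph{non-summable in $\cH(b)$} if it lies outside the closed linear span of $\{s_n[f]:n\ge0\}$. Such a function defeats all summability methods at once. Whether one exists was asked in \cite[Problem~7.1]{MPR}. The question was recently answered by Ransford \cite[Theorem~1.1]{Ra}, whose theorem is the closest predecessor of ours. He constructed a non-summable function for a particular $b$ that has real coefficients and satisfies $\sup_n\|z^n\|_b<\infty$, or equivalently $\phi\in H^2$.

Our main result shows that, apart from the trivial case $\|b\|_\infty<1$, the modulus of the symbol on $\bT$ can be prescribed at will.

\begin{theorem}\label{T:modulus}
Let $b$ be a non-extreme point of the unit ball of $H^\infty$. The following are equivalent:
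\begin{enumerate}[\normalfont(i)]
\item $\|b\|_\infty=1$;
\item for some inner function $\theta$, the space $\cH(\theta b)$ contains a non-summable function.
\end{enumerate}
When they hold, the function can be chosen in $H^2\ominus\theta H^2$.
\end{theorem}

Theorem~\ref{T:modulus} is proved in \S\ref{S:modulus}. It applies, for instance, to $b=(1+z)/2$. Condition (i) says just that $\phi$ is unbounded, so no size condition on $|\phi|$ short of boundedness excludes non-summable functions. Indeed, for each increasing $\Psi:[0,\infty)\to[0,\infty)$ there is an example with $\Psi(|\phi|)\in L^1(\bT)$. By contrast, all Taylor series converge in $\cH(b)$ if $\phi\in\mathrm{BMOA}$ (Proposition~\ref{P:positive}). Taking $\phi=\log(1-z)$, we see that the two extremes occur for symbols of the same modulus.

One might therefore suspect that an inner factor is needed. It is not.

\begin{theorem}\label{T:outer}
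There is a non-extreme $b$ such that $\cH(b)$ contains a non-summable function, $b$ has real coefficients, $1/b\in H^\infty$, and $\phi\in H^p$ for every $p<\infty$. In particular, $b$ is outer.
\end{theorem}

This theorem, proved in \S\ref{S:outer}, contains all the conclusions of \cite[Theorem~1.1]{Ra}.

If the monomials are bounded in $\cH(b)$, as they are in \cite{Ra}, then a non-summable function must have $\sum_n|\wh f(n)|=\infty$. In \S\ref{S:smooth} we show that, for other $b$, it can be very smooth.

\begin{theorem}\label{T:smooth}
For each $\beta>1/2$, there are a non-extreme $b$ and a non-summable $f\in\cH(b)$ such that
\[
|\wh f(n)|\le\exp\bigl(-\sqrt n/(\log n)^\beta\bigr)\qquad(n\ge2).
\]
\end{theorem}

The logarithm cannot be replaced by a constant, again by Proposition~\ref{P:positive}.

Finally, in \S\ref{S:methods} we deduce that each of these functions satisfies the conclusion of \cite[Theorem~1.1]{MPR} for all regular methods simultaneously. This deduction is soft, and applies equally to Ransford's example.

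\begin{corollary}\label{C:methods}
Let $f$ be non-summable in $\cH(b)$. Let $(k_n)$ be a regular summability method on $[0,R)$ such that the series $K_r[f]:=\sum_nk_n(r)s_n[f]$ converges in $\cH(b)$ for each $r$. Then $\|K_r[f]\|_b\to\infty$ as $r\to R^-$. This holds in particular for every regular power-series method.
\end{corollary}

\section{Background on de Branges--Rovnyak spaces}\label{S:background}

We write $m$ for normalized Lebesgue measure on $\bT$, $\|\cdot\|_p$ for the norm of $L^p=L^p(m)$, and $\langle f,g\rangle:=\int f\ov g\,dm$. The \emph{spectrum} $\spec f$ is the set of indices of the non-zero Fourier or Taylor coefficients of $f$. Polynomials are analytic unless called trigonometric.

Let $P_+:L^2\to H^2$ be the orthogonal projection, and let $T_{\ov c}f:=P_+(\ov cf)$ for $c\in H^\infty$. These operators satisfy $T_{\ov{c_1}}T_{\ov{c_2}}=T_{\ov{c_1c_2}}$, and $T_{\ov c}$ is injective when $c$ is outer.

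A function $b$ in the unit ball of $H^\infty$ is non-extreme exactly when there is an outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\bT$. This $a$ is the \emph{Pythagorean mate} of $b$. The quotient $\phi=b/a$ lies in the Smirnov class $N^+$, and every function in $N^+$ arises in this way \cite[Proposition~3.1]{Sa08}. The following description of $\cH(b)$ is all that we need.

\begin{theorem}[{\cite[Chapter~IV]{Sa94}}]\label{T:Sarason}
Let $b$ be non-extreme. A function $f\in H^2$ belongs to $\cH(b)$ if and only if $T_{\ov b}f=T_{\ov a}f^+$ for some $f^+\in H^2$. The function $f^+$ is unique, and $\|f\|_b^2=\|f\|_2^2+\|f^+\|_2^2$. The polynomials form a dense subspace of $\cH(b)$.
\end{theorem}

Comparing coefficients in $b=a\phi$ gives
\begin{equation}\label{E:monomial}
(z^n)^+=\sum_{j=0}^n\ov{\wh\phi(n-j)}\,z^j .
\end{equation}
All our examples are detected by the next lemma, a variant of the reduction in \cite[\S\S2 and 4]{Ra}.

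\begin{lemma}\label{L:criterion}
Let $f\in\cH(b)$ and $u,v\in H^2$. If
\[
\spec f\cap\spec(u+\phi v)=\emptyset
\quad\text{and}\quad
\langle f,u\rangle+\langle f^+,v\rangle\ne0,
\]
then $f$ is non-summable in $\cH(b)$.
\end{lemma}

\begin{proof}
The functional $\ell(h):=\langle h,u\rangle+\langle h^+,v\rangle$ is continuous on $\cH(b)$. By \eqref{E:monomial}, $\ell(z^n)$ is the conjugate of the $n$-th Taylor coefficient of $u+\phi v$. Hence $\ell(s_n[f])=0$ for all $n$, whereas $\ell(f)\ne0$.
\end{proof}

Yanagihara \cite{Ya} proved that each $\phi\in N^+$ satisfies $\wh\phi(n)=O(e^{\epsilon\sqrt n})$ for all $\epsilon>0$. So \eqref{E:monomial} also yields
\begin{equation}\label{E:growth}
\|z^n\|_b=O(e^{\epsilon\sqrt n})\qquad\text{for every }\epsilon>0 .
\end{equation}
We end the section with two positive results that delimit our theorems. We claim no novelty for them; for the second, compare \cite{DM}.

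\begin{proposition}\label{P:positive}
Let $b$ be non-extreme and let $f\in\cH(b)$. Then $\|s_n[f]-f\|_b\to0$ if either $\phi\in\mathrm{BMOA}$, or $\wh f(n)=O(e^{-c\sqrt n})$ for some $c>0$.
\end{proposition}

\begin{proof}
In the second case the Taylor series converges absolutely in $\cH(b)$, by \eqref{E:growth}.

Suppose that $\phi\in\mathrm{BMOA}$, and let $h$ be a polynomial. By \eqref{E:monomial}, $s_n[h^+]-(s_n[h])^+$ has degree at most $n$, and its coefficient of $z^{n-j}$ is
\[
\sum_{l\ge0}\ov{\wh\phi(j+l+1)}\,\wh h(n+1+l)\qquad(0\le j\le n).
\]
The Hankel matrix $(\wh\phi(j+l+1))$ is bounded on $\ell^2$, by the theorems of Nehari and Fefferman. Thus $\|(s_n[h])^+\|_2\le\|h^+\|_2+C\|h\|_2$, with $C$ independent of $n$ and $h$. As polynomials are dense, the operators $s_n$ are uniformly bounded on $\cH(b)$ and converge strongly to the identity.
\end{proof}

\section{Symbols of prescribed modulus}\label{S:modulus}

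In this section $b$ is non-extreme and $\|b\|_\infty=1$. Let $\cA$ be the closed subspace of $L^1$ consisting of the functions whose spectrum contains only negative integers, and let $[Z]$ be the $L^1$-distance from $Z$ to $\cA$. If $c$ is in the unit ball of $H^\infty$, then $\ov c\cA\subset\cA$, so
\begin{equation}\label{E:seminorm}
\Bigl|\int\ov cZ\,dm\Bigr|\le[\ov cZ]\le[Z]\le\|Z\|_1 .
\end{equation}

We shall construct polynomials $f_k,h_k$ such that, modulo $\cA$, the product $f_k\ov{h_k}$ is nearly a bump of mass about $1$, placed at a point where $|a|$ is tiny. The bump disappears on multiplication by $\ov a$, but survives multiplication by $\ov b$. Lemma~\ref{L:move} moves the bump to a point where $|a|$ is smaller still, and Lemma~\ref{L:correct} removes the errors made in doing so. Successive corrections at high frequencies are familiar from Aleksandrov's construction of inner functions \cite{Al}. Telescoping sums also underlie the example of Larson and Wogen \cite{LW} and that of \cite{Ra}.

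For $d\ge1$ and $\zeta\in\bT$, put
\[
e_d(z):=d^{-1/2}\sum_{n=0}^{d-1}z^n,\qquad \Phi_{\zeta,d}(z):=|e_d(\ov\zeta z)|^2\quad(z\in\bT).
\]
Thus $\Phi_{\zeta,d}$ is a Fej\'er kernel centred at $\zeta$. Call $\zeta$ \emph{admissible} if it is a Lebesgue point of both $a$ and $b$, and $|b(\zeta)|\ge1/2$. By Lebesgue's theorem on Fej\'er means, we then have
\begin{equation}\label{E:Lebesgue}
\int\bigl(|a-a(\zeta)|+|b-b(\zeta)|\bigr)\Phi_{\zeta,d}\,dm\to0\qquad(d\to\infty).
\end{equation}
For admissible $\zeta$, our bump is $D_{\zeta,d}:=\Phi_{\zeta,d}/\ov{b(\zeta)}$.

We also use the polynomials
\[
\rho_{j,N}(z):=N^{-1/2}\sum_{l=0}^{N-1}e^{i\pi jl^2/N}z^l\qquad(j\in\bZ,\ N\ge1).
\]
The following flatness property is classical (see Littlewood \cite{Li}). We include the short proof.

\begin{lemma}\label{L:flat}
$\bigl\||\rho_{1,N}|^2-1\bigr\|_2\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The function $|\rho_{1,N}|^2$ has mean $1$. For $0<k<N$, its coefficients of index $\pm k$ have modulus $N^{-1}|\sum_{l=0}^{N-k-1}e^{2\pi ilk/N}|$. Put $\nu:=\min(k,N-k)$. The last sum is at most $\nu$ in modulus, since the complete sum over $0\le l<N$ vanishes. It is also at most $1/\sin(\pi k/N)\le N/(2\nu)$. So the square of the norm is at most $4N^{-2}\sum_{\nu\ge1}\min(\nu,N/(2\nu))^2=O(N^{-1/2})$.
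\end{proof}

In the next lemma, it is essential that the bounds do not depend on the two points or on the widths of the bumps.

\begin{lemma}\label{L:move}
Let $0<\gamma\le1/2$. Let $\zeta,\zeta'$ be admissible points such that $|a(\zeta)|,|a(\zeta')|\le\gamma$ and $\zeta'/\zeta$ is not a root of unity. Then there exists $d_0$ with the following property. For each $d\ge d_0$ and all sufficiently large $N$ (depending on $d$), there are polynomials $F,G,H$ with $\spec F\cap\spec G=\emptyset$ and
\begin{gather*}
\|F\|_2\le3\gamma^{-1/2},\qquad\|H\|_2\le4,\qquad\|aH\|_2\le8\gamma,\qquad\|G-bH\|_2\le5\gamma,\\
\|F\ov H-D_{\zeta',dN}+D_{\zeta,d}\|_1\le10\gamma .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\omega:=\zeta'/\zeta$ and $\xi_j:=\zeta'\omega^{-j}$ for $j\in\bZ$. These points are distinct, with $\xi_0=\zeta'$ and $\xi_1=\zeta$. Define
\[
r_j(z):=e_d(\ov{\xi_j}z)\,\rho_{j,N}\bigl((\ov{\xi_j}z)^d\bigr).
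\]
Each $r_j$ is a polynomial of degree $dN-1$ with $\|r_j\|_2=1$, and
\begin{equation}\label{E:coefficients}
\wh{r_j}(n)=\wh{r_0}(n)\,x_n^j,\qquad\text{where }x_n:=\omega^ne^{i\pi\lfloor n/d\rfloor^2/N}.
\end{equation}
We have $|r_0|^2=\Phi_{\zeta',dN}$. Also, since $\Phi_{\zeta,d}\le d$, Lemma~\ref{L:flat} shows that, for fixed $d$,
\begin{equation}\label{E:r1}
\bigl\||r_1|^2-\Phi_{\zeta,d}\bigr\|_1\to0\qquad(N\to\infty).
\end{equation}

Let $j\ne j'$. Each $z\in\bT$ is at distance at least $|\xi_j-\xi_{j'}|/2$ from one of $\xi_j,\xi_{j'}$. Moreover $|e_d(\ov\xi z)|\le2d^{-1/2}/|z-\xi|$, and the second factor of $r_j$ has $L^2$-norm $1$. By Cauchy--Schwarz,
\begin{equation}\label{E:apart}
\|r_jr_{j'}\|_1\le\min\Bigl(1,\frac{8}{\sqrt d\,|\xi_j-\xi_{j'}|}\Bigr).
\end{equation}

Consider the triangle function $\Lambda(e^{it}):=(2\pi/\gamma)\max(1-|t|/\gamma,0)$, where $|t|\le\pi$. Its Fourier coefficients are $\kappa_0=1$ and $\kappa_j=(\sin(j\gamma/2)/(j\gamma/2))^2$ for $j\ne0$. Thus $0\le\kappa_j\le1$, $\sum_j\kappa_j=2\pi/\gamma$ and $\kappa_1\ge1-\gamma\ge1/2$. By \eqref{E:apart} and dominated convergence, there is $d_0$ such that
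\begin{equation}\label{E:offdiagonal}
\sum_{j\ne j'}\kappa_j\kappa_{j'}\|r_jr_{j'}\|_1\le\gamma\qquad(d\ge d_0,\ N\ge1).
\end{equation}
By \eqref{E:Lebesgue} and \eqref{E:r1}, we may enlarge $d_0$ so that, for $d\ge d_0$ and $N$ large,
\begin{equation}\label{E:local}
\|(c-c(\zeta))r_1\|_2\le\gamma,\quad\|(c-c(\zeta'))r_0\|_2\le\gamma\qquad(c\in\{a,b\}),
\end{equation}
and the norm in \eqref{E:r1} is at most $\gamma$.

Now set
\[
F:=\sum_{j\in\bZ}\kappa_jr_j,\qquad H:=\frac{r_0}{b(\zeta')}-\frac{r_1}{b(\zeta)} .
\]
By \eqref{E:coefficients}, $F$ is a polynomial with $\wh F(n)=\wh{r_0}(n)\Lambda(x_n)$. Let $G$ be obtained from $r_0-r_1$ by deleting the terms whose index lies in $\spec F$. For these indices $|1-x_n|\le\gamma$, so $\|G-(r_0-r_1)\|_2\le\gamma$.

Clearly $\|H\|_2\le4$. From \eqref{E:local} we get $\|aH\|_2\le8\gamma$ and $\|bH-(r_0-r_1)\|_2\le4\gamma$, whence $\|G-bH\|_2\le5\gamma$. From \eqref{E:offdiagonal} we get $\|F\|_2^2\le2\pi/\gamma+\gamma\le9/\gamma$, and also
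\[
\Bigl\|F\ov H-\frac{|r_0|^2}{\ov{b(\zeta')}}+\kappa_1\frac{|r_1|^2}{\ov{b(\zeta)}}\Bigr\|_1\le2\gamma+\frac{2\gamma}{\kappa_1}\le6\gamma .
\]
Replacing $\kappa_1|r_1|^2$ by $\Phi_{\zeta,d}$ costs at most $4\gamma$, which gives the last estimate.
\end{proof}

\begin{lemma}\label{L:correct}
Let $f,h$ be polynomials, let $Z\in L^1$, let $\epsilon>0$ and let $M\ge1$. There are polynomials $p,q$, divisible by $z^M$, such that $\|p\|_2^2,\|q\|_2^2\le\|Z\|_1+\epsilon$ and
\[
\bigl[(f+p)\ov{(h+q)}-f\ov h+Z\bigr]\le\epsilon .
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $Z$ is continuous. On $\bT$, put $c:=(|h|^2+|Z|+\epsilon/2)^{1/2}$ and $\lambda:=h/c$, so that $\max_\bT|\lambda|<1$. With $f,h,Z,c,\lambda$ evaluated at $z$, define functions of $(z,w)\in\bT^2$ by
\[
P:=\frac Zc\,\frac{w}{1-\ov\lambda w},\qquad
Q:=-c(1-|\lambda|^2)\frac{w}{1-\ov\lambda w},\qquad
R:=\ov fQ-\ov{Z\lambda}\,\frac{w}{1-\ov\lambda w}.
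\]
Since $c^2(1-|\lambda|^2)=|Z|+\epsilon/2$, we have
\[
\int|P|^2\,dm(w)\le|Z|,\qquad\int|Q|^2\,dm(w)=|Z|+\epsilon/2 .
\]
Also $h+Q=c(\lambda-w)/(1-\ov\lambda w)$, so $P\,\ov{(h+Q)}=-Z/(1-\lambda\ov w)$. Consequently
\begin{equation}\label{E:identity}
(f+P)\ov{(h+Q)}-f\ov h+Z=\ov R\qquad\text{on }\bT^2 .
\end{equation}

Each of $P,Q,R$ is a uniform limit of linear combinations of the monomials $z^jw^l$ with $j\in\bZ$ and $l\ge1$. Choose such combinations $P_1,Q_1,R_1$ so that \eqref{E:identity} holds for them with uniform error at most $\epsilon$, and so that $P_1,Q_1$ have squared norms at most $\|Z\|_1+\epsilon$ in $L^2(\bT^2)$. If $N$ is large, then substituting $w=z^N$ sends the finitely many monomials involved to distinct powers $z^n$ with $n\ge M$. So $p:=P_1(z,z^N)$ and $q:=Q_1(z,z^N)$ have the required norms, and $\ov{R_1(z,z^N)}\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:modulus}]
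If $\|b\|_\infty<1$, then $\theta\phi\in H^\infty$ for every inner $\theta$, and (ii) fails by Proposition~\ref{P:positive}. Suppose that $\|b\|_\infty=1$.

\emph{Step 1: the parameters.} Put $t_k:=2^{-4^k}$ for $k\ge0$, so that $t_{k+1}=t_k^4$. Each set $\{|a|\le t_k^4\}$ has positive measure. We can therefore choose admissible points $\zeta_k$ $(k\ge1)$ such that $|a(\zeta_k)|\le t_k^4$ and no ratio $\zeta_{k+1}/\zeta_k$ is a root of unity.

Next choose $d_1,d_2,\dots$ in turn, with $d_{k+1}=d_kN_k$, so large that Lemma~\ref{L:move} applies to $(\gamma,\zeta,\zeta',d,N)=(t_k^4,\zeta_k,\zeta_{k+1},d_k,N_k)$, and so that the integral in \eqref{E:Lebesgue} is at most $t_k$ for $(\zeta,d)=(\zeta_k,d_k)$. Let $F_k,G_k,H_k$ be the resulting polynomials, and put $D_k:=D_{\zeta_k,d_k}$. Then
\begin{equation}\label{E:bumps}
\|aD_k\|_1\to0,\qquad\int\ov bD_k\,dm\to1 .
\end{equation}

\emph{Step 2: the induction.} We construct polynomials $f_k,g_k,h_k$ such that
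\begin{equation}\label{E:induction}
\spec f_k\cap\spec g_k=\emptyset,\qquad[f_k\ov{h_k}-D_k]\le t_k .
\end{equation}
Start with $f_1(z):=e_{d_1}(\ov{\zeta_1}z)$, $h_1:=f_1/b(\zeta_1)$ and $g_1:=0$. Given $f_k,g_k,h_k$, take $L$ larger than their degrees and set
\[
\tilde f:=f_k+t_k^3z^LF_k,\qquad g_{k+1}:=g_k+t_k^{-3}z^LG_k,\qquad\tilde h:=h_k+t_k^{-3}z^LH_k .
\]
The spectra of $\tilde f$ and $g_{k+1}$ are disjoint. Moreover $\tilde f\,\ov{\tilde h}-D_{k+1}$ equals
\[
(f_k\ov{h_k}-D_k)+(F_k\ov{H_k}-D_{k+1}+D_k)+t_k^3z^LF_k\ov{h_k}+t_k^{-3}f_k\ov{z^LH_k},
\]
and the last term belongs to $\cA$. Writing $y_k:=1+\|h_k\|_2$, we obtain
\[
[\tilde f\,\ov{\tilde h}-D_{k+1}]\le t_k+10t_k^4+3t_k\|h_k\|_2\le3t_ky_k .
\]
Choose $Z\in L^1$ with $\|Z\|_1\le4t_ky_k$ and $\tilde f\,\ov{\tilde h}-D_{k+1}-Z\in\cA$. Apply Lemma~\ref{L:correct} to $\tilde f,\tilde h,Z$, with $\epsilon=t_{k+1}$ and with $M$ larger than the degrees of $\tilde f,g_{k+1},\tilde h$. It gives polynomials $p_k,q_k$ with
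\[
\|p_k\|_2^2,\ \|q_k\|_2^2\le5t_ky_k ,
\]
such that $f_{k+1}:=\tilde f+p_k$ and $h_{k+1}:=\tilde h+q_k$ satisfy \eqref{E:induction} with $k+1$ in place of $k$.

\emph{Step 3: convergence.} As $5t_k\le1\le y_k$, we have $\|q_k\|_2\le y_k$, so $y_{k+1}\le2y_k+4t_k^{-3}$. Since $y_1\le3$, induction gives $y_k\le8t_{k-1}^{-3}$. Therefore
\[
\|p_k\|_2^2,\ \|q_k\|_2^2\le40t_{k-1}.
\]
By Lemma~\ref{L:move}, the $L^2$-norms of $t_k^3F_k$, $t_k^{-3}aH_k$ and $t_k^{-3}(G_k-bH_k)$ are at most $8t_k$. Hence the limits
\[
f:=\lim f_k,\qquad V:=\lim ah_k,\qquad u:=\lim(g_k-bh_k)
\]
exist in $H^2$. Note that $V(0)=a(0)h_1(0)\ne0$. Also $g_k=(g_k-bh_k)+\phi\,ah_k\to u+\phi V$ locally uniformly in $\bD$. By \eqref{E:induction}, it follows that
\begin{equation}\label{E:disjoint}
\spec f\cap\spec(u+\phi V)=\emptyset .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{E:seminorm}, \eqref{E:bumps} and \eqref{E:induction},
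\[
[f_k\ov{ah_k}]\le t_k+\|aD_k\|_1\to0 .
\]
Thus $f\ov V\in\cA$, which means that $f\perp z^nV$ for all $n\ge0$. Write $V=\theta v$ with $\theta$ inner and $v$ outer. By Beurling's theorem, $f\perp\theta H^2$. On the other hand $\langle f_k,g_k\rangle=0$, so the same three formulas give
\[
\langle f,u\rangle=-\lim\int\ov bf_k\ov{h_k}\,dm=-\lim\int\ov bD_k\,dm=-1 .
\]

The symbol $\theta b$ has mate $a$ and quotient $\theta\phi$. As $T_{\ov{\theta b}}f=0$, we have $f\in\cH(\theta b)$, with $f^+=0$. Since $u+(\theta\phi)v=u+\phi V$, we conclude from \eqref{E:disjoint} and Lemma~\ref{L:criterion} that $f$ is non-summable in $\cH(\theta b)$.
\end{proof}

\section{Outer symbols}\label{S:outer}

To prove Theorem~\ref{T:outer}, we construct $F\in L^2$ and $g\in H^1$ whose spectra meet only at $0$, and for which Parseval's formula fails although $F\ov g$ is integrable. The non-summable function will be $P_+F$.

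For $k\ge0$, put
\[
\epsilon_k:=(k+3)^{-2},\qquad\Pi_k:=(k+3)^2/9,\qquad\tau_k:=\Pi_{k+1}/\Pi_k\in(1,16/9],
\]
and let $I_k:=\{e^{it}:|t|\le\pi\tau_k/4\}$. Then $m(I_k)=\tau_k/4$, $I_k\subset I_0$ and $I_0\cap(-I_0)=\emptyset$. The function
\[
X_k:=(2/\tau_k)1_{I_k\cup(-I_k)}-1
\]
satisfies $|X_k|\le1$, and its spectrum consists of non-zero even integers.

\begin{lemma}\label{L:odd}
There are odd polynomials $Y_k$ such that $|Y_k-1|\le\epsilon_k$ on $I_0$ and $M_k:=\|Y_k\|_\infty=e^{o(k)}$.
\end{lemma}

\begin{proof}
By Runge's theorem, some polynomial is within $1/10$ of $\pm1$ on $\pm I_0$. Let $y_0$ be its odd part, and put $y_{n+1}:=(3y_n-y_n^3)/2$. These polynomials are odd, and $1-y_{n+1}=(1-y_n)^2(2+y_n)/2$. By induction, $2|1-y_n|\le5^{-2^n}$ on $I_0$, and $\|y_n\|_\infty\le C^{3^n}$ for some constant $C$. Take $Y_k:=y_n$, where $n$ is least such that $5^{-2^n}\le\epsilon_k$. Then $3^n=O(\log^2(k+3))$.
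\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:outer}]
\emph{Step 1: a model.} Given positive integers $N_k$, to be fixed in Step~2, define $E_0:=\bT$ and
\[
E_{k+1}:=\{z\in E_k:z^{N_k}\in I_k\},\qquad E'_{k+1}:=\{z\in E_k:z^{N_k}\in-I_k\}.
\]
Up to a finite set, $E_k$ is a finite union of arcs whose endpoints are roots of unity. We require $N_k$ to be a multiple of the orders of these roots. Then $z^{N_k}$ is uniformly distributed on $E_k$, and so
\[
m(E_k)=m(E'_k)=4^{-k}\Pi_k\qquad(k\ge1).
\]
The sets $E'_k$ $(k\ge1)$ and $E''_k:=E_k\setminus(E_{k+1}\cup E'_{k+1})$ $(k\ge0)$ partition $\bT$ up to a null set. Put
\begin{equation}\label{E:model}
F^*:=1+\sum_{k\ge0}\frac{2^k}{\Pi_k}1_{E_k}X_k(z^{N_k}),\qquad
g^*:=1+\sum_{k\ge0}2^k1_{E_k}Y_k(z^{N_k}).
\end{equation}
Both series converge absolutely in $L^1$. The first telescopes, giving
\[
F^*=2^k/\Pi_k\ \text{ on }E'_k,\qquad F^*=0\ \text{ on }E''_k .
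\]
In particular $\|F^*\|_2^2=\sum_{k\ge1}1/\Pi_k<\infty$. For the second, Lemma~\ref{L:odd} and the identity $1+\sum_{0\le j<k-1}2^j-2^{k-1}=0$ give
\[
|g^*|\le\sum_{j<k}2^j\epsilon_j\le C\frac{2^k}{\Pi_k}\ \text{ on }E'_k,\qquad
|g^*|\le2^k(2+M_k)\ \text{ on }E''_k ,
\]
with $C$ an absolute constant. It follows that
\begin{equation}\label{E:half}
\int|F^*g^*|\,dm\le\sum_{k\ge1}2^{-k}\sum_{j<k}2^j\epsilon_j=\sum_{j\ge0}\epsilon_j<\frac12 .
\end{equation}

Define a weight by $W:=4$ on each $E'_k$ and $W:=4\Pi_k^2(2+M_k)^2$ on $E''_k$. Since $M_k=e^{o(k)}$, we have $W\in L^p$ for all $p<\infty$. Moreover
\[
\int|F^*|^2W\,dm=4\|F^*\|_2^2,\qquad
\int\frac{|g^*|^2}{W}\,dm\le\frac{C^2}{4}\|F^*\|_2^2+\sum_{k\ge0}\frac1{4\Pi_k}.
\]
These bounds and $\|W\|_2$ are independent of the $N_k$.

\emph{Step 2: separating the spectra.} Let $\eta>0$. Once $N_0,\dots,N_{k-1}$ are chosen, $E_k$ is known. Let $\chi_k$ and $\tilde X_k$ be Fej\'er means of $1_{E_k}$ and $X_k$ such that
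\[
\|\chi_k-1_{E_k}\|_4+\|\tilde X_k-X_k\|_4\le\eta\,4^{-k}/(1+M_k).
\]
Define $F$ and $g$ by the series \eqref{E:model}, with $\chi_k,\tilde X_k$ in place of $1_{E_k},X_k$. Let $n_k$ be the degree of $\chi_k$. Choose $N_k$, subject to the condition in Step~1, so that $N_k-n_k$ exceeds both $n_k$ and the absolute values of all frequencies in the earlier terms of $F$ and $g$.

The frequencies of the $k$-th term of $F$ lie within $n_k$ of non-zero even multiples of $N_k$. Those of the $k$-th term of $g$ lie within $n_k$ of positive odd multiples of $N_k$. The new series still converge in $L^1$, so
\begin{equation}\label{E:spectra}
g\in H^1,\qquad\spec F\cap\spec g=\{0\},\qquad\wh F(0)=g(0)=1 .
\end{equation}
Furthermore $\|F-F^*\|_4\le2\eta$ and $\|g-g^*\|_4\le2\eta$. Hence
\[
\|(F-F^*)W^{1/2}\|_2\le2\eta\|W\|_2^{1/2},\qquad\|(g-g^*)W^{-1/2}\|_2\le\eta .
\]
Thus $FW^{1/2}$ and $gW^{-1/2}$ belong to $L^2$. By \eqref{E:half} and Cauchy--Schwarz, if $\eta$ is small enough, then
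\begin{equation}\label{E:Parseval}
\Bigl|\int F\ov g\,dm\Bigr|<1 .
\end{equation}

\emph{Step 3: the space.} Let $a,b$ be the outer functions, positive at $0$, with $|a|^2=1/W$ and $|b|^2=1-1/W$ on $\bT$. Then $b$ is non-extreme with mate $a$, and $1/b\in H^\infty$. As $|\phi|^2=W-1$, we have $\phi\in H^p$ for all $p<\infty$. As $W(\ov z)=W(z)$, the coefficients of $b$ are real.

Put $f:=P_+F$ and $h:=P_+(F/\ov a)\in H^2$. Then $f=T_{\ov a}h$, so $f\in\cH(b)$ and $f^+=T_{\ov b}h$. Take $u:=-1$ and $v:=ag/b$, which lies in $N^+\cap L^2=H^2$. By \eqref{E:spectra}, the spectrum of $u+\phi v=g-1$ is disjoint from that of $f$. By \eqref{E:Parseval},
\[
\langle f,u\rangle+\langle f^+,v\rangle=-1+\langle h,ag\rangle=-1+\int F\ov g\,dm\ne0 .
\]
Lemma~\ref{L:criterion} completes the proof.
\end{proof}

\section{Smooth functions}\label{S:smooth}

This time $f$ and $\phi$ are themselves given disjoint spectra, and we arrange that $f^+(0)=-1$. The blocks of $f$ are very small. To compensate, those of $\phi$ are very large, but only on arcs short enough to keep $\phi$ in $N^+$.

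Fix $\beta>1/2$, and put
\[
\mu_k:=\bigl\lceil4\cdot2^{k/2}/(k\log2)^\beta\bigr\rceil,\qquad L_k:=\lfloor2^k/(2\mu_k)\rfloor .
\]
We consider only $k\ge k_0$, where $k_0$ is so large that $L_k\ge3$ and $(\mu_k)$ is increasing from there on. Fix a smooth function $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
V_k(z):=\sum_{n\ge0}\chi(n/2^k)z^n,\qquad\Delta_k:=V_{k+1}-V_k .
\]
The spectrum of $\Delta_k$ lies in $(2^k,2^{k+2})$, and its coefficients have modulus at most $1$. Estimating finite differences of the coefficients by derivatives of $\chi$, we get
\begin{equation}\label{E:differences}
\|\Delta_k\|_2=O(2^{k/2}),\quad\|(1-z)^4\Delta_k\|_2=O(2^{-7k/2}),\quad\|T_{1-\ov z}V_k\|_2=O(2^{-k/2}).
\end{equation}

\begin{lemma}\label{L:peak}
There are trigonometric polynomials $U_k$ of degree at most $2^k$, with $0\le U_k\le1$, such that
\[
\sum_k\int\log(1+e^{\mu_k}U_k)\,dm<\infty,\qquad\sum_k\|(1-U_k)\Delta_k\|_2<\infty .
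\]
\end{lemma}

\begin{proof}
Put $J_k:=(\Phi_{1,L_k}/L_k)^{\mu_k}$ and $U_k:=1-(1-J_k)^2$. The degree of $U_k$ is at most $2\mu_kL_k\le2^k$, and $0\le U_k\le\min(1,2J_k)$. For $|t|\le\pi$ we have $J_k(e^{it})\le(\pi/(L_k|t|))^{2\mu_k}$, so $U_k\le2e^{-2\mu_k}$ off an arc of measure $e/L_k$. The $k$-th integral is therefore $O(\mu_k/L_k+e^{-\mu_k})=O(k^{-2\beta})$, which is summable.

The function $\Phi_{1,L}/L$ is a convex combination of the functions $\operatorname{Re}z^j$ with $0\le j<L$, and $1-\operatorname{Re}z^j\le j^2|1-z|^2$ on $\bT$. Hence $1-J_k\le\mu_kL_k^2|1-z|^2$, and so $1-U_k\le2^{4k}\mu_k^{-2}|1-z|^4$. By \eqref{E:differences},
\[
\|(1-U_k)\Delta_k\|_2=O(2^{k/2}\mu_k^{-2})=O(k^{2\beta}2^{-k/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Define
\[
G_k:=e^{\mu_k}z^{8\cdot2^k}U_k,\qquad F_k:=e^{-\mu_k}z^{8\cdot2^k}\Delta_k .
\]
Their spectra lie in $[7\cdot2^k,9\cdot2^k]$ and $(9\cdot2^k,12\cdot2^k)$ respectively, and all these intervals are disjoint. Let $\phi_n:=\sum_{k\le n}G_k$, $f_n:=\sum_{k\le n}F_k$ and $f:=\sum_kF_k$. If $j\in\spec F_k$, then $\sqrt j/(\log j)^\beta\le\mu_k$. So $f$ has the stated decay, and $f_n\to f$ in $H^2$.

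By Lemma~\ref{L:peak}, $\log(1+\sum_k|G_k|)\in L^1$. Let $c$ be an outer function of modulus $(1+\sum_k|G_k|)^{-1}$ on $\bT$. The functions $c\phi_n$ converge boundedly a.e.\ on $\bT$, hence in $H^2$, to an element of $H^\infty$. Write it as $c\phi$. Then $\phi\in N^+$, and $\phi_n\to\phi$ locally uniformly in $\bD$, so $\spec f\cap\spec\phi=\emptyset$. Let $b$ be the non-extreme function with $b/a=\phi$.

The spectrum of $\ov{G_j}F_k$ is negative if $j>k$ and positive if $j\le k$. Also $\ov{G_k}F_k=U_k\Delta_k$. Therefore
\begin{equation}\label{E:telescope}
T_{\ov{\phi_n}}f_n=V_{n+1}-V_{k_0}+R_n,\qquad
R_n:=\sum_{k\le n}\bigl((U_k-1)\Delta_k+\ov{\phi_{k-1}}F_k\bigr),
\end{equation}
where $\phi_{k_0-1}:=0$, and each $R_n$ is a polynomial vanishing at $0$. We have
\[
\|\ov{\phi_{k-1}}F_k\|_2=O\bigl(k2^{k/2}e^{\mu_{k-1}-\mu_k}\bigr),
\]
which is summable because $\mu_{k-1}/\mu_k\to2^{-1/2}$. Together with Lemma~\ref{L:peak}, this shows that $R_n$ converges in $H^2$ to a function $R$ with $R(0)=0$.

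Let $c_1:=(1-z)c$, a bounded outer function. Apply $T_{\ov{c_1}}$ to \eqref{E:telescope} and let $n\to\infty$. By \eqref{E:differences}, $T_{\ov{c_1}}V_{n+1}\to0$, so
\[
T_{\ov{c_1\phi}}f=T_{\ov{c_1}}(R-V_{k_0}).
\]
Applying $T_{\ov a}$ and cancelling the injective operator $T_{\ov{c_1}}$, we get $T_{\ov b}f=T_{\ov a}(R-V_{k_0})$. Thus $f\in\cH(b)$ and $f^+(0)=-V_{k_0}(0)=-1$. Now use Lemma~\ref{L:criterion} with $u=0$ and $v=1$.
\end{proof}

\section{Consequences for summability methods}\label{S:methods}

A sequence of functions $k_n:[0,R)\to\bC$ is a \emph{regular summability method} if $\sum_nk_n(r)x_n\to\lim_nx_n$ as $r\to R^-$, for every convergent scalar sequence $(x_n)$. It is a \emph{power-series method} if $k_n(r)=p_nr^n/p(r)$, where $p(r)=\sum_np_nr^n$ has radius of convergence $R$, with $p_0>0$ and $p_n\ge0$. The Abel, Borel and logarithmic methods are regular methods of this kind.

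\begin{proof}[Proof of Corollary~\ref{C:methods}]
Let $S$ be the closed linear span of the $s_n[f]$. Each $K_r[f]$ belongs to $S$. Its $j$-th Taylor coefficient is $\wh f(j)\sum_{n\ge j}k_n(r)$, which tends to $\wh f(j)$ by regularity. Suppose that $\|K_r[f]\|_b$ stays bounded along some sequence $r\to R^-$. A subsequence then converges weakly to an element of $S$ with the same coefficients as $f$. This contradicts $f\notin S$.

For a power-series method, \eqref{E:growth} gives $\|s_n[f]\|_b=O(e^{\sqrt n})$, so the series defining $K_r[f]$ converges absolutely in $\cH(b)$ whenever $r<R$.
\end{proof}

\section{An open problem}

Theorem~\ref{T:modulus} settles which moduli $|b|$ allow non-summable functions, though it does not describe the symbols themselves. As for the functions, Theorem~\ref{T:smooth} and Proposition~\ref{P:positive} identify the critical exponent but leave a logarithmic gap. The condition $\beta>1/2$ is what places $\phi$ in $N^+$, and we do not know whether it is an artefact of the construction.

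\begin{problem}
Given positive numbers $c_n\to0$, are there a non-extreme $b$ and a non-summable $f\in\cH(b)$ with $\wh f(n)=O(e^{-c_n\sqrt n})$?
\end{problem}

\end{document}
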